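# All isomorphisms between generic double affine Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ion's duality theorem constructs an isomorphism between the double affine Hecke algebras of two dual affine root systems. For the same class of algebras we determine all isomorphisms. Each is a composite of dualities, Gaussians, diagram isomorphisms, bar involutions, sign changes and an inner automorphism. This solves the isomorphism problem for generic parameters and gives the full outer automorphism group.

## 1. Previous results

The duality theorem was announced by Cherednik and proved by Ion [I] for all affine types except $A_{2n}^{(2)}$. Algebraic proofs, covering other lattices, are in [M] and [H]. Cherednik constructed a projective action of the modular group [C]. The strongest result I know in this direction is due to Ion and Sahi [IS1, IS2]: every double affine Hecke algebra (DAHA) has a faithful outer action of a congruence subgroup of $SL_2(\mathbb Z)$ or $PSL_2(\mathbb Z)$.

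These results construct isomorphisms but do not exclude others. Converse results are known for related algebras:

* Berest, Etingof and Ginzburg [BEG] solved the isomorphism problem for rational Cherednik algebras of type $A$ with transcendental parameter. See also [T2] for Morita equivalence.
* Picard groups of quantum tori were computed in [BRT] and [T1].

To my knowledge, neither the isomorphism problem nor the automorphism group was known for generic DAHAs. We settle both for all the algebras in [I].

Studying automorphisms through specializations with a large centre is an idea of Stafford, Tsuchimoto, and Belov-Kanel and Kontsevich. Tikaradze [T1] combines it with the fundamental group of the smooth locus, as we do. Lemma 1 adapts an argument of Etingof–Ginzburg [EG] and Oblomkov [O]. The $GL_n$ DAHA at roots of unity is studied in [VV].

## 2. The theorem

### Notation

A *datum* $\mathfrak d=(R,r)$ is a reduced irreducible root system $R$ of rank $n$ in a Euclidean space $V$, together with one of the functions
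$$r_\alpha=1\qquad\text{or}\qquad r_\alpha=(\alpha,\alpha)/\min_{\beta\in R}(\beta,\beta).$$
Put $\alpha^\sharp=r_\alpha\alpha^\vee$. The dual datum is $\mathfrak d^\sharp=(R^\sharp,r)$, where $r_{\alpha^\sharp}=r_\alpha$. Let $W$ be the Weyl group. Let $Q\subset P$ and $M\subset P^\sharp$ be the root and weight lattices of $R$ and $R^\sharp$.

The affine roots are $a=\alpha+jr_\alpha\delta$ with $j\in\mathbb Z$. We view them as affine functions on $V$, with $\delta=1$. The simple ones are $\alpha_0=\delta-\theta,\alpha_1,\dots,\alpha_n$, and $r_\theta=1$. These are the affine root systems of all Kac types except $A_{2n}^{(2)}$. Rescaling $R$ changes nothing below, so we may assume $(\theta,\theta)=2$. Then $M\subset Q$.

Write $y^\mu$ for the translation by $\mu$ in $W_a=M\rtimes W$. Thus $y^\mu(\beta)=\beta-(\beta,\mu)\delta$.

Let $K$ be a field of characteristic zero, let $q\in K^\times$, and let $\tau:R\to K^\times$ be $W$-invariant. Put $t_\alpha=\tau_\alpha^2$. Extend $\tau$ to affine roots through their finite parts, and write $\tau_i=\tau_{\alpha_i}$.

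The algebra $H=H(\mathfrak d;q,\tau)$ is generated by $T_0,\dots,T_n$ and $K[Q]=\bigoplus KX^\beta$. With $X^\delta=q$ (Ion's $q^{-1}$), the relations are the braid relations and
$$(T_i-\tau_i)(T_i+\tau_i^{-1})=0,\qquad T_iX^\beta-X^{s_i\beta}T_i=(\tau_i-\tau_i^{-1})\frac{X^\beta-X^{s_i\beta}}{1-X^{-\alpha_i}}.$$
The homomorphism $\mu\mapsto Y^\mu$ on $M$ is defined by $Y^\mu=T_{y^\mu}$ for antidominant $\mu$.

We use two standard facts [C, H, M].

**PBW theorem.** The sets $\{X^\beta T_w\}_{w\in W_a}$, $\{T_wX^\beta\}_{w\in W_a}$ and $\{X^\beta T_wY^\mu\}_{w\in W}$ are bases of $H$. This holds over $\mathbb Z[q^{\pm1},\tau^{\pm1}]$.

**Basic embedding.** $H$ embeds in the smash product $D=K(X)\rtimes W_a$, where $K(X)=\operatorname{Frac}K[Q]$, by
$$T_i=b(\alpha_i)+c(\alpha_i)s_i,\qquad b(a)=\frac{\tau_a-\tau_a^{-1}}{1-X^{-a}},\qquad c(a)=\tau_a-b(a)=\tau_a^{-1}\frac{X^a-t_a}{X^a-1}.$$
The embedding is *triangular*: $T_w$ is a nonzero multiple of $w$ plus shorter terms. In particular it is injective for all parameter values.

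### Elementary isomorphisms

The following maps are known. They exist for all parameter values.

**(E1) Duality** [I]. The assignment $T_i\mapsto T_i^{-1}$ $(i\ge1)$, $X^\beta\mapsto Y^\beta$, $Y^\mu\mapsto X^\mu$ is an isomorphism
$$\iota:H(\mathfrak d;q,\tau)\to H(\mathfrak d^\sharp;q^{-1},\tau^{-1}).$$
Ion states this generically, and it specializes by the PBW theorem.

**(E2) Diagram isomorphisms.** These come from isomorphisms of data preserving the simple roots, and from conjugation by the elements $y^\nu w$ ($\nu\in P^\sharp$, $w\in W_a$) that preserve the fundamental alcove. They permute the $T_i$ and the $X^{\alpha_i}$.

**(E3) The Gaussian** $\gamma$. This is the automorphism of $D$ fixing $K(X)$ and $W$, with $y^\mu\mapsto q^{-(\mu,\mu)/2}X^\mu y^\mu$. It sends $T_0$ to $X^{-\alpha_0}T_0+\tau_0-\tau_0^{-1}$, so it restricts to an automorphism of $H$.

**(E4) The bar involution.** The map $X^\beta\mapsto X^{-\beta}$, $w\mapsto w$ on $D$ restricts to an isomorphism $H(\mathfrak d;q,\tau)\to H(\mathfrak d;q^{-1},\tau^{-1})$. It sends each $T_i$ to $T_i^{-1}$.

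**(E5) Sign changes.** On one $W$-orbit of roots, either replace $\tau$ by $-\tau^{-1}$ and fix the generators, or replace $\tau$ by $-\tau$ and negate the corresponding $T_i$. Both maps fix all $X^\beta$ and $Y^\mu$.

Call a composite of these maps and their inverses *standard*.

If $r\equiv1$, let $p\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots. Otherwise let $p=1$. Write $\Gamma_0(p)\subset SL_2(\mathbb Z)$ for the subgroup of matrices with lower left entry divisible by $p$.

> **Theorem.** Let $H=H(\mathfrak d;q,\tau)$, where $q$ and the parameters $\tau_\alpha$, one for each root length, are algebraically independent over $\mathbb Q$. Let $H'=H(\mathfrak d';q',\tau')$ have arbitrary datum and arbitrary parameters in $K^\times$.
>
> **(a)** Every $K$-algebra isomorphism $H\to H'$ is a standard isomorphism composed with an inner automorphism.
>
> **(b)** $H\cong H'$ if and only if $\mathfrak d'$ can be identified with $\mathfrak d$ or $\mathfrak d^\sharp$ so that $q'=q^{\pm1}$ and $t'_\alpha=t_\alpha^{\pm1}$. The signs for $q$ and for each root length are independent.
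>
> **(c)** The outer automorphism group is
> $$\operatorname{Out}_K(H)\cong\big(P/Q\times P^\sharp/M\big)\rtimes\frac{\Gamma_0(p)\times\operatorname{Aut}(R)/W}{\langle(-1,-1)\rangle}.$$

For example:

| Type | $\operatorname{Out}_K(H)$ |
|---|---|
| $A_1^{(1)}$, $E_7^{(1)}$ | $(\mathbb Z/2)^2\rtimes PSL_2(\mathbb Z)$ |
| $A_n^{(1)}$, $n\ge2$ | $(\mathbb Z/(n+1))^2\rtimes SL_2(\mathbb Z)$ |
| $E_8^{(1)}$ | $PSL_2(\mathbb Z)$ |
| $G_2^{(1)}$ | $\Gamma_0(3)/\{\pm1\}$ |

The isomorphism in (a) is not assumed to respect any subalgebra, filtration or Artin group. The centre of a generic DAHA is its ground field, so every ring isomorphism between Ion's algebras is semilinear. Since the parameters of $H'$ are arbitrary, the theorem classifies these ring isomorphisms too. We do not treat extended lattices or the five-parameter algebra of type $C^\vee C_n$.

## 3. The centre at roots of unity

In §§3–4 we take $K=\mathbb C$, with $q$ of finite order $\ell$.

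Let $M_0\subset M$ be the kernel of the action of $W_a$ on $\mathbb C(X)$. Let $Q_0\subset Q$ be the lattice of $M$-invariant monomials. Then
$$Z(D)=\big(\mathbb C(Q_0)[M_0]\big)^W,\qquad Z:=Z(H)=H\cap Z(D).$$
The ring of fractions of $H$ is a crossed product with group $W_a/M_0$. It is central simple of degree $d=|W_a/M_0|$.

Call $\ell$ *admissible* if it is divisible by a fixed integer $N$ depending only on the data involved. With stars denoting dual lattices, we require the following of each datum and its dual:
$$12\mid N,\qquad NM^*\subset Q,\qquad NQ^*\subset M,\qquad N(\mu,\mu)\in2\mathbb Z\ \text{ for }\mu\in Q^*.$$
From now on $\ell$ is admissible. Then
$$Q_0=\ell M^*,\qquad M_0=\ell Q^*,\qquad(\alpha,M_0)=\ell\mathbb Z\ \text{ for }\alpha\in R.$$

Put $L=M^*\oplus Q^*$, which is a sum of two weight lattices, and put $\mathbb T=\operatorname{Spec}\mathbb C[L]$. Embed $\mathbb C[\mathbb T]$ in $D$ by $e^{(\beta,\mu)}=X^{\ell\beta}y^{\ell\mu}$.

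Let $q_\alpha=q^{r_\alpha}$, of order $\ell_\alpha=\ell/r_\alpha$. For $x\in\operatorname{Spec}\mathbb C[Q]$, write $\bar x$ for its image in $\operatorname{Spec}\mathbb C[Q_0]$. Since $(1-s_\alpha)Q_0=\mathbb Z\ell_\alpha\alpha$,
$$s_\alpha\bar x=\bar x\iff X^a(x)=1\text{ for some affine root $a$ with finite part }\alpha.\tag{1}$$

**Lemma 1.** $Z$ is a normal domain. The algebra $H$ is a finite reflexive $Z$-module and is Azumaya in codimension one.

*Proof.* The polynomial ring $Z_X=\mathbb C[Q_0]^W$ is central. By duality, so is $Z_Y=\{f(Y):f\in\mathbb C[M_0]^W\}$. By the PBW theorem, $H$ is finite and projective over $Z_X\otimes Z_Y$. The centre is the kernel of the commutator maps with finitely many generators, so it is reflexive over this ring.

Choose $0\ne\Delta_X\in Z_X$ that is divisible in $\mathbb C[Q]$ by the finitely many functions $X^a-1$ and $X^a-t_a$, and that vanishes wherever $W_a/M_0$ does not act freely. Then
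$$H[\Delta_X^{-1}]=\mathbb C[Q][\Delta_X^{-1}]\rtimes W_a.$$
This algebra is Azumaya, with smooth centre $\mathbb C[\mathbb T][\Delta_X^{-1}]^W$. Duality gives an element $\Delta_Y\in Z_Y$ with the analogous properties.

No height-one prime of $Z_X\otimes Z_Y$ contains both elements. The assertions follow, because a reflexive module is the intersection of its height-one localizations. ∎

We will compute in $D$ using alcoves. Let $A_0$ be the fundamental alcove. For $A=wA_0$, put $[A]=w^{-1}\in D$. These elements form a right $\mathbb C(X)$-basis, and $[A]v=[v^{-1}A]$ for $v\in W_a$.

Let $a=w\alpha_i$, which is positive on $A$, and let $A'$ be the neighbour of $A$ across the wall $a=0$. Then
$$X^\beta[A]=[A]X^{w\beta},\qquad T_i[A]=[A]\,b(a)+[A']\,c(-a).\tag{2}$$

### Resonant parameters

Call the parameters *resonant* if $t_\alpha\in\langle q_\alpha\rangle$ for all $\alpha$. In that case define integers $k_\alpha$ by
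$$t_\alpha=q_\alpha^{\pm k_\alpha},\qquad 0\le k_\alpha\le\ell_\alpha/2.$$

Assume resonance. Fix an affine root $a_*$ with finite part $\alpha$. Fix a point $x$ with $X^{a_*}(x)=1$ and with $X^a(x)\ne1$ for all $a$ not parallel to $a_*$. Let $O$ be the local ring at $x$, and put $z=X^{a_*}-1$.

Put $\eta=a_*/r_\alpha$ and $k=k_\alpha$. The *strips* are the regions $|\eta-m|<k$ with $m\in\ell_\alpha\mathbb Z$. The group $M_0$ permutes them transitively. An alcove is *inner* if it lies in a strip, and *outer* otherwise.

For an inner alcove $A$, let $\bar A$ be its reflection in the central wall $\eta=m$ of its strip. All these reflections act on $\mathbb C(X)$ as $\sigma=s_{a_*}$ does. In particular they act trivially on $O/zO$.

Put $\epsilon=0$ if $t_\alpha=q_\alpha^{-k}$, and $\epsilon=1$ otherwise. Let $\mathcal L\subset D$ be the right $O$-span of
$$[A]\quad(A\text{ outer}),\qquad [A]z^\epsilon\ \text{ and }\ ([A]+[\bar A])z^{\epsilon-1}\quad(A\text{ inner}).$$

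**Lemma 2.** $H\mathcal L\subset\mathcal L$.

*Proof.* If $A$ is inner, the coefficients in (2) for $\bar A$ are the $\sigma$-images of those for $A$. When they lie in $O$, they therefore agree modulo $z$. This proves stability under $X^\beta$. It also handles $T_i$ when the wall crossed is neither a central wall nor a boundary wall of a strip. (If $k=0$ there are no strips, and $b(a)=0$ for all $a$ parallel to $a_*$.)

At a central wall we have $A'=\bar A$, $b(a)\in z^{-1}O$ and $c(-a)=b(a)+\tau_\alpha^{-1}$. Hence
$$T_i[A]=([A]+[\bar A])b(a)+\tau_\alpha^{-1}[\bar A],\qquad T_i([A]+[\bar A])=\tau_\alpha([A]+[\bar A]),$$
which gives stability.

At a boundary wall the coefficients lie in $O$, so only the term $[A']c(-a)$ needs attention. We have $X^{-a}=(1+z)^{\pm1}q_\alpha^{-k}$ on leaving a strip, and $X^{-a}=(1+z)^{\pm1}q_\alpha^{k}$ on entering one. So $c(-a)\in zO$ on leaving if $\epsilon=0$, and on entering if $\epsilon=1$. In each case this is the factor of $z$ needed to remain in $\mathcal L$. ∎

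**Proposition 3.** For resonant parameters, $Z=\mathbb C[\mathbb T]^W$. If moreover $\tau_\alpha\in\langle q_\alpha\rangle$ for all $\alpha$, then $f(Y)=f(y)$ for every $f\in\mathbb C[M_0]^W$.

*Proof.* Let $h=\sum_{\mu\in M_0}y^\mu h_\mu$ be central. Then
$$h[A]=[A]h=\sum_\mu[y^{-\mu}A]h_\mu.$$
The alcoves in this sum are all inner or all outer, and no two are reflections of one another. Lemma 2 therefore gives $h_\mu\in O$. The $h_\mu$ can have poles only along the divisors $X^a=1$, and $x$ can be a general point of any component of such a divisor. Thus $Z\subset\mathbb C[\mathbb T]^W$.

Let $\mathcal R$ be the $\mathbb C$-algebra generated by all $(1-X^a)^{-1}$. Each $Y^\mu$ lies in $\mathcal R\rtimes W_a$. Elements of $\mathcal R$ stay bounded at infinity along every generic one-parameter direction, so the only Laurent polynomials in $\mathcal R$ are the constants. Hence $f(Y)\in\mathbb C[M_0]$ for $f\in\mathbb C[M_0]^W$.

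Let $J\subset\mathcal R\rtimes W_a$ consist of the elements whose left coefficients tend to zero as $X^\alpha\to0$ for all positive $\alpha\in R$. It is a right ideal, and it is stable under left multiplication by $M$.

For antidominant $\mu$, expand $T_{y^\mu}$ along a reduced word. The inversion roots $a$ have positive finite parts, so $b(a)\to0$ and $c(a)\to\tau_a$. Thus
$$Y^\mu\equiv\chi(\mu)y^\mu\pmod J,\qquad\chi(\mu)=\prod_{\alpha>0}\tau_\alpha^{-(\alpha,\mu)/r_\alpha}.$$
This congruence extends multiplicatively to all $\mu$. It follows that $f(Y)=f(\chi y)$.

Consequently $\mathbb C[\mathbb T]^W$ is integral over $Z$. The two rings agree after inverting $\Delta_X$, so they are equal by normality. Finally, $\chi$ is trivial on $M_0$ if every $\tau_\alpha$ lies in $\langle q_\alpha\rangle$. ∎

For resonant parameters, let $\mathcal A$ be the reflexive hull of $H\otimes_Z\mathbb C[\mathbb T]$. It is a $W$-equivariant algebra on $\mathbb T$, Azumaya in codimension one. Since $W$ acts freely on $\mathbb T$ outside codimension two, $\mathcal A^W=H$.

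**Proposition 4.** At a general point $\zeta$ of any component of $\mathbb T^{s_\alpha}$, the fibre $\mathcal A(\zeta)$ is $\operatorname{Mat}_d(\mathbb C)$. The reflection $s_\alpha$ acts on it as conjugation by an involution of trace $\pm2dk_\alpha/\ell_\alpha$.

*Proof.* By (1), the first coordinate of $\zeta$ is $\bar x$ for some $a_*$ and $x$ as above.

The lattice $\mathcal L$ is a free right module of rank $d$ over the commutative ring $O[M_0]$, which is flat over $\mathbb C[\mathbb T]$. Lemma 2 gives a homomorphism
$$H\otimes_ZO[M_0]\to\operatorname{End}_{O[M_0]}(\mathcal L).$$
In codimension one both sides are Azumaya of degree $d$, so the map is an isomorphism there. Hence $\mathcal A\otimes O[M_0]=\operatorname{End}_{O[M_0]}(\mathcal L)$.

Right multiplication by $\sigma$ is a semilinear involution of $\mathcal L$ commuting with $H$. Conjugation by it is therefore the action of $s_\alpha$. We compute its trace on the fibre of $\mathcal L$.

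It permutes the $M_0$-orbits of outer alcoves without fixed points, so the outer part has trace zero.

The inner part has a basis of pairs $v_1=[A]z^\epsilon$, $v_2=([A]+[\bar A])z^{\epsilon-1}$, with $A$ in the strip centred at $\eta=0$. We have $\sigma(z)=-z/(1+z)$ and $[\bar A]z^\epsilon=v_2z-v_1$. So on the fibre, $\sigma$ multiplies both vectors by $(-1)^{\epsilon-1}$.

Comparing volumes in $V/M_0$ shows that the inner part has rank $d\cdot2k_\alpha/\ell_\alpha$. ∎

### The centre detects resonance

**Proposition 5.** Suppose $\operatorname{Spec}Z\cong\mathbb S/G$, where $G$ is a finite group of automorphisms of an algebraic torus $\mathbb S$ acting freely outside codimension two. Then the parameters are resonant.

*Proof.* Consider $\pi:\operatorname{Spec}Z\to\operatorname{Spec}Z_X$. By the proof of Lemma 1, its general fibre is a copy of $(\mathbb C^\times)^n$ in the smooth locus.

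The map $\mathbb S\to\mathbb S/G$ is étale over the smooth locus. So the preimage of a general fibre is a disjoint union of varieties isomorphic to $(\mathbb C^\times)^n$. A morphism between tori is a translate of a homomorphism, so these varieties are cosets of subtori.

There are only countably many subtori. Hence there is one subtorus $S$ of dimension $n$ such that $\mathbb S\to\operatorname{Spec}Z_X$ is $S$-invariant. It is $G$-stable, since its cosets are the components of the general fibres. The images of two $S$-cosets in $\mathbb S/G$ are then equal or disjoint. So *distinct components of a fibre of $\pi$ of pure dimension $n$ are disjoint*.

Suppose now that $t_\alpha\notin\langle q_\alpha\rangle$. Let $x$ be a general point of the divisor $z:=X^\alpha-t_\alpha=0$. Let $O$ be its local ring and $\mathfrak m$ its image in $\operatorname{Spec}Z_X$. All $X^a-1$ are units in $\mathbb C[Q]_{\mathfrak m}$, and by (1) the point $\bar x$ has trivial stabilizer.

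Thus $H_{\mathfrak m}$ has a right $\mathbb C[Q]_{\mathfrak m}$-basis consisting of the reduced products of the intertwiners $c(\alpha_i)s_i$. By (2), an element $h\in D$ lies in $H_{\mathfrak m}$ exactly when, for all $A$ and $A'$, the coefficient of $[A']$ in $h[A]$ lies in $\prod c(-a)\,O$. The product is over the affine roots positive on $A$ and negative on $A'$.

For $A'=y^{-\mu}A$ with $\mu\in M_0$, this product is a unit times $z^{m(\mu)}$. Writing $j=(\alpha,\mu)/\ell$, we have
$$m(\mu)=\begin{cases}|j|&\text{if }t_\alpha^2\in\langle q_\alpha\rangle,\\ \max(0,-j)&\text{otherwise.}\end{cases}$$
Since $W_a/M_0$ acts freely on the orbit of $x$, the completion of $Z_X$ at $\mathfrak m$ is $\widehat O$, and
$$Z\otimes_{Z_X}\widehat O=\bigoplus_{\mu\in M_0}\widehat O\,z^{m(\mu)}y^\mu.$$
The function $m$ is additive on a pair precisely when the two values of $j$ do not have opposite signs. Therefore
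$$\pi^{-1}(\mathfrak m)\cong\{(u,v)\in\mathbb C^2:uv=0\}\times(\mathbb C^\times)^{n-1}.$$
Its two components meet, a contradiction. ∎

## 4. Isomorphisms at roots of unity

An *affine map* is an isomorphism $\mathbb C[\mathbb T]\to\mathbb C[\mathbb T']$ of the form
$$e^\lambda\mapsto\chi(\lambda)e^{g\lambda},\qquad g:L\xrightarrow{\sim}L',\quad gWg^{-1}=W',\quad\chi\in\mathbb T^W.$$
We consider affine maps modulo $W$. The exponential of the pairing identifies $\mathbb T^W$ with $P^\sharp/M\times P/Q$.

**Lemma 6.** Every isomorphism $\mathbb C[\mathbb T]^W\to\mathbb C[\mathbb T']^{W'}$ is induced by an affine map, unique modulo $W$.

*Proof.* The smooth locus of $\mathbb T/W$ is $\mathbb T^\circ/W$, where $\mathbb T^\circ$ is the free locus. The complement of $\mathbb T^\circ$ has codimension at least two. So $\pi_1(\mathbb T^\circ/W)$ is an extension of $W$ by the lattice $\pi_1(\mathbb T)$, on which $W$ acts faithfully.

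This lattice is exactly the set of elements with finite conjugacy class. An isomorphism therefore lifts to the finite étale covers $\mathbb T^\circ$ and $\mathbb T'^\circ$, and it extends to the tori by normality. The lift is a translate of a group isomorphism. It carries one Weyl group to the other, so its translation part is $W$-fixed. ∎

Put $\Lambda=Q\oplus M$ and
$$\omega\big((\beta,\mu),(\beta',\mu')\big)=(\beta,\mu')-(\beta',\mu).$$
Then $L$ is the $\omega$-dual of $\Lambda$.

**Lemma 7.** Let $g$ be the linear part of an affine map.

1. We have $g\Lambda=\Lambda'$ and $g^*\omega'=\varepsilon(g)\omega$ with $\varepsilon(g)=\pm1$. Also $gs_\alpha g^{-1}=s_{\alpha'}$ for a root $\alpha'$ with $r'_{\alpha'}=r_\alpha$.
2. After composing with an isomorphism of data, and possibly the swap $(\beta,\mu)\mapsto(\mu,\beta)$, we have $\mathfrak d'=\mathfrak d$, and $g$ is a matrix in $GL_2(\mathbb Z)$ with lower left entry divisible by $p$. The swap is needed only if $\alpha\mapsto\alpha'$ exchanges long and short roots.

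*Proof.* The $W$-module $V$ is absolutely irreducible. So $g$ is the tensor product of a similarity $V\to V'$ and an element of $GL_2(\mathbb R)$. In particular $g$ matches reflections, and $g^*\omega'=c\omega$ for some real $c$. Taking dual lattices gives $g\Lambda=c\Lambda'$.

The $(-1)$-eigenlattice of $s_\alpha$ in $\Lambda$ is $\mathbb Z\alpha\oplus\mathbb Z\alpha^\sharp$, of $\omega$-area $2r_\alpha$. Hence $r'_{\alpha'}=r_\alpha/|c|$. Both functions have minimum $1$, so $|c|=1$. This proves the first part.

Two reduced irreducible root systems with the same reflections are proportional or dual. If $r$ is nonconstant, it marks the long roots, so the systems are proportional. If $r\equiv1$, the dual system is $R^\sharp$. This reduces us to a matrix in $GL_2(\mathbb R)$ preserving $Q\oplus M$. The scalars carrying $M$ into $Q$ form $\mathbb Z$, and those carrying $Q$ into $M$ form $p\mathbb Z$. ∎

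**Proposition 8.** Fix $\mathfrak d$ and $\mathfrak d'$, and let $\ell$ be sufficiently divisible. Suppose $H$ is resonant, $H'$ has arbitrary complex parameters, and $\varphi:H\to H'$ is an isomorphism. Then $q'$ has order $\ell$, the algebra $H'$ is resonant, and $\varphi$ induces an affine map on the centres. Its linear part $g$ satisfies
$$k'_{\alpha'}=k_\alpha,\qquad q'^{\,2}=q^{2\varepsilon(g)}.\tag{3}$$

*Proof.* If $q'$ were not a root of unity, $H'$ would have centre $\mathbb C$. Let $\ell'$ be its order. The degree
$$d=|W|\,\ell^n/[Q^*:M]$$
equals $d'$, which divides $|W'|\,\ell'^{\,n'}$. Thus $\ell'$ is admissible once $\ell$ is sufficiently divisible.

Propositions 3 and 5 now show that $H'$ is resonant, and Lemma 6 gives the affine map. The index $[L:\Lambda]=[Q^*:M]^2$ is preserved by $g$, so $d=d'$ gives $\ell=\ell'$.

The isomorphism $\varphi$ extends equivariantly to $\mathcal A\to\mathcal A'$. By Proposition 4, the trace of $s_\alpha$ on $\mathcal A(\zeta)$ is $(2dk_\alpha/\ell_\alpha)^2$. Hence $k'_{\alpha'}=k_\alpha$.

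Let $B$ be the division ring of fractions of $\mathbb C[Q]\rtimes M$. It is the centralizer of $\mathbb C(\mathbb T)$ in $\operatorname{Frac}H=B\rtimes W$, so it is Brauer equivalent to $H\otimes_Z\mathbb C(\mathbb T)$. The affine map therefore extends to an isomorphism $B\to B'$.

Order the group $\Lambda$ totally, and transport the order to $\Lambda'$ by $g$. Leading exponents define valuations $v$ on $B$ and $v'$ on $B'$, and these correspond under $g$ on the centres. A valuation on the centre of a finite-dimensional division algebra has at most one extension to the algebra [W]. So $v$ and $v'$ correspond everywhere.

The commutator $h_1h_2h_1^{-1}h_2^{-1}$ has residue $q^{\omega(v(h_1),v(h_2))}$. It follows that $q^{\omega}=q'^{\,\varepsilon(g)\omega}$ on $\Lambda\times\Lambda$. Since $\omega$ takes the value $(\theta,\theta^\sharp)=2$, we obtain (3). ∎

Call the parameters *even* if $q=e^{\pm2\pi i/\ell}$ with $\ell$ sufficiently divisible, and $\tau_\alpha\in\langle q_\alpha\rangle$ for all $\alpha$. The elementary isomorphisms preserve this condition.

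**Lemma 9.** At even parameters with $q=e^{2\pi i/\ell}$, the affine map induced by a given composite of elementary isomorphisms is independent of $\ell$ and $\tau$. Every affine map arises in this way.

*Proof.* The maps (E2)–(E4) extend to $D$, so their actions can be read off:

* Isomorphisms of data act in the evident way.
* Conjugation by $y^\nu w$ multiplies $e^{(\beta,\mu)}$ by $e^{\mp2\pi i(\beta,\nu)}$ when $q=e^{\pm2\pi i/\ell}$.
* The Gaussian acts by $(\beta,\mu)\mapsto(\beta+\mu,\mu)$.
* The bar involution acts by $(\beta,\mu)\mapsto(-\beta,\mu)$.

By Proposition 3, $Z_X\otimes Z_Y=\mathbb C[\mathbb T]^{W\times W}$. On this ring (E1) acts as the swap and (E5) as the identity. The induced affine maps can differ from these only by an element of $W\times W$ normalizing the diagonal. Modulo the diagonal, such an element is $(1,\pm1)$. Equation (3) determines $\varepsilon(g)$ and excludes the minus sign. So (E1) induces the swap and (E5) the identity.

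The maps (E2) and their conjugates by $\iota$ give all of $\mathbb T^W$. The maps $\gamma$ and $\iota^{-1}\gamma\iota$ give
$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\p&1\end{pmatrix}.$$
For $p\le3$, these matrices and $-1\in\operatorname{Aut}(R)$ generate $\Gamma_0(p)$. The bar involution supplies determinant $-1$. Now apply Lemma 7. ∎

**Proposition 10.** Suppose the parameters are resonant and every $k_\alpha$ is nonzero. Then every automorphism $\psi$ of $H$ that fixes $Z$ pointwise is inner.

*Proof.* Extend $\psi$ to $\mathcal A$. The $\mathbb C[\mathbb T]$-module
$$\{u\in\mathcal A:hu=u\psi(h)\text{ for all }h\in\mathcal A\}$$
is reflexive, and it has rank one by Skolem–Noether. Since $\mathbb C[\mathbb T]$ is factorial, it is free. A generator $u$ is invertible wherever $\mathcal A$ is Azumaya. By reflexivity, $u$ is a unit of $\mathcal A$.

The module is $W$-stable, so $s_i(u)=c_ie^{\lambda_i}u$ for $1\le i\le n$, with $c_i\in\mathbb C^\times$ and $\lambda_i\in L$. Let $\zeta$ be a general point of a component of $\mathbb T^{s_i}$, and let $I$ be the involution in Proposition 4. Then
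$$u(\zeta)^{-1}I\,u(\zeta)=c_ie^{\lambda_i}(\zeta)\,I.$$
Since $\operatorname{tr}I\ne0$, the scalar is $1$. Thus $c_ie^{\lambda_i}=1$ on all of $\mathbb T^{s_i}$. This means that $c_i=1$ and $\lambda_i\in(1-s_i)L$.

Since $L$ is a sum of weight lattices, a combination $\lambda$ of fundamental weights solves $(1-s_i)\lambda=\lambda_i$ for all $i$ at once. Then $e^\lambda u$ is a $W$-invariant unit. It lies in $\mathcal A^W=H$ and implements $\psi$. ∎

## 5. Generic parameters

We return to the hypotheses of the theorem. Any finite collection of elements and isomorphisms is defined, in PBW bases, over a finitely generated $\mathbb Q$-subalgebra $E\subset K$ containing the parameters and their inverses.

A *point* is a homomorphism $\rho:E\to\mathbb C$. A set of points is *dense* if their kernels intersect in zero. We use points at which
$$q=e^{2\pi i/\ell},\qquad\tau_\alpha=e^{\pi ir_\alpha k_\alpha/\ell},\qquad 0<k_\alpha<\ell_\alpha/4,$$
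with $\ell$ sufficiently divisible. Such a point is *even* if all $k_\alpha$ are even, and *odd* if all are odd. Even points have even parameters.

Both sets of points are dense. To see this, fix the $k_\alpha$ and let $\ell$ grow. The resulting parameters are dense in the curve $s\mapsto(s^2,(s^{r_\alpha k_\alpha})_\alpha)$. For either parity, no nonzero Laurent polynomial vanishes on all these curves. Finally, $\operatorname{Spec}E$ dominates the parameter torus, so Chevalley's theorem gives density. The same theorem shows that the points lying over a dense set are dense when $E$ is enlarged.

We need two degree functions on $D$. Fix the $W$-orbit $\Xi$ of a nonzero vector of $V$, and put $\|v\|=\max_{\xi\in\Xi}(\xi,v)$. This function is comparable to a norm. Define
$$\deg_\xi\Big(\sum c_\beta X^\beta\Big)=\max_{c_\beta\ne0}(\xi,\beta),$$
and extend it to fractions. For $h=\sum_{\mu\in M,\,w\in W}f_{\mu,w}\,y^\mu w$, put
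$$|h|_X=\max_{\xi\in\Xi,\ f_{\mu,w}\ne0}\deg_\xi f_{\mu,w},\qquad|h|_Y=\max_{f_{\mu,w}\ne0}\|\mu\|.$$
Both functions satisfy $|hh'|\le|h|+|h'|$ and $|h+h'|\le\max(|h|,|h'|)$. The degrees of the specializations of a fixed element of $H$ are bounded above independently of the point.

**Lemma 11.** An automorphism $\psi$ of $H$ that is inner at a dense set of points is inner.

*Proof.* Let $\mathbf e$ be the symmetrizing idempotent of the finite Hecke algebra, so that $T_i\mathbf e=\tau_i\mathbf e$ for $i\ge1$. Since $T_i-\tau_i=c(\alpha_i)(s_i-1)$, we have $\mathbf e=\mathbf e_0\mathbf e$, where $\mathbf e_0=|W|^{-1}\sum_{w\in W}w$.

Thus $\mathbf e$ has rank one in $K(X)\rtimes W=\operatorname{End}_{K(X)^W}K(X)$, and the elements $f\mathbf e f'$ with $f,f'\in K(X)$ span that algebra. Clearing denominators gives
$$\Delta=\sum_jf_j\,\mathbf e\,f_j',\qquad f_j,f_j'\in K[Q],\quad0\ne\Delta\in K[Q]^W.\tag{4}$$
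Since $\Delta\psi(\mathbf e)\ne0$, some element $m=\mathbf ef_j'\psi(\mathbf e)$ is nonzero. Enlarge $E$ so that all these elements are defined over it, and so that $m$ and $\Delta$ are nonzero at every point.

Consider a point at which $\psi(h)=u^{-1}hu$. We bound $u$ independently of the point. Since $\mathbf e_0D\mathbf e_0=(\mathbb C(X)\rtimes M)^W\mathbf e_0$, we have
$$m=(\mathbf ef_j'u^{-1})(\mathbf eu)=a\cdot\mathbf eu\quad\text{with}\quad0\ne a\in(\mathbb C(X)\rtimes M)^W.$$
For each $\xi\in\Xi$, the $\xi$-degree in the variables $y^\mu$ is additive on the domain $\mathbb C(X)\rtimes M$. It is nonnegative on $a$, because the support of $a$ is $W$-stable. Hence $|\mathbf eu|_Y\le|m|_Y$.

By (4),
$$\Delta u=\sum_jf_j\,(\mathbf eu)\,\psi(f_j').$$
So $|u|_Y=|\Delta u|_Y$ is bounded independently of the point.

By triangularity, $u$ lies in the span of a fixed finite set of the $T_w$, with coefficients in $\mathbb C[Q]$ on whichever side we choose. Put the coefficients on the left. This shows that in the basis $X^\beta T_wY^\mu$, only a fixed finite set of $\mu$ occurs in $u$.

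Apply the same argument to $\iota\psi\iota^{-1}$ and $\iota(u)$, with the coefficients on the right. This shows that only a fixed finite set of $\beta$ occurs. Applying both arguments to $\psi^{-1}$ bounds $u^{-1}$.

The conditions $uv=vu=1$ and $hu=u\psi(h)$, for generators $h$, are now a finite polynomial system over $E$ in finitely many unknown coefficients. It is solvable at a dense set of points. By the Nullstellensatz it has a solution $u$ over $\overline K$.

The centre of $H\otimes\overline K$ is $\overline K$, so the linear equations $hu=u\psi(h)$ have solution space $\overline Ku$. These equations are defined over $K$. Hence a nonzero multiple of $u$ lies in $H$, and it is a unit there. ∎

### Proof of the theorem

Let $\varphi:H\to H'$ be an isomorphism, defined together with its inverse over $E$. By Proposition 8, it induces an affine map at every even point $\rho$. Write $g_\rho$ for the linear part.

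**Step 1: only finitely many affine maps occur.** Fix $\lambda$ in $M^*\oplus0$ or in $0\oplus Q^*$. By Proposition 3, the orbit sum of $e^\lambda$ is a sum of products of $O(\ell)$ of the elements $X^{\pm\alpha_i}$ or $Y^{\pm\alpha_i^\sharp}$. Both degrees of its image under $\varphi$ are therefore $O(\ell)$, uniformly in $\rho$.

That image is a nonzero multiple of the orbit sum of $e^{g_\rho\lambda}$. If $g_\rho\lambda=(\beta',\mu')$, its degrees are $\ell\|\beta'\|$ and $\ell\|\mu'\|$. So $g_\rho\lambda$ is bounded.

Thus only finitely many $g_\rho$ occur. Since $\mathbb T^W$ is finite, one affine map occurs on a dense set $\Sigma$ of even points. Let $g$ be its linear part, and put $\varepsilon=\varepsilon(g)$.

**Step 2: the parameters.** On $\Sigma$, equation (3) gives $q'^2=q^{2\varepsilon}$. Since $k_\alpha$ is even, it also gives $t'_{\alpha'}=q'^{\,\pm r_\alpha k_\alpha}\in\{t_\alpha,t_\alpha^{-1}\}$. By density,
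$$q'=\pm q^\varepsilon,\qquad t'_{\alpha'}=t_\alpha^{\pm1}\qquad\text{in }K.$$

Suppose that $q'=-q^\varepsilon$, and specialize at an odd point. There $t_\theta=q^{k_\theta}=q'^{\,\ell/2+\varepsilon k_\theta}$, so
$$k'_{\theta'}=\ell/2-k_\theta>\ell/4.$$
But Proposition 8, applied at that point, says that each $k'$ equals some $k_\alpha$, and these are all less than $\ell/4$. Hence $q'=q^\varepsilon$.

**Step 3: proof of (a) and (b).** By Lemma 9, there is a standard isomorphism $\Phi$ that induces the affine map of Step 1 at every even point. Its target has datum $\mathfrak d'$ and first parameter $q^\varepsilon$. Its remaining parameters are of the form $\pm\tau_\alpha^{\pm1}$ at $\alpha'$.

By Step 2, we can compose with sign changes (E5) to make the target exactly $H'$. This does not change the affine map.

At every point of $\Sigma$, the automorphism $\Phi^{-1}\varphi$ fixes the centre, so it is inner by Proposition 10. It is therefore inner over $K$, by Lemma 11. This proves (a). Part (b) follows from (a) and the list (E1)–(E5).

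**Step 4: proof of (c).** By (a) and Lemma 9, after enlarging $E$, an automorphism of $H$ induces the same affine map at all even points. This gives a homomorphism from $\operatorname{Out}_K(H)$ to the group of affine maps. It is injective by Proposition 10 and Lemma 11.

By Step 2 and algebraic independence, an affine map in the image has $\varepsilon(g)=1$ and preserves root lengths. By Lemma 7, its linear part lies in $\Gamma_0(p)\cdot\operatorname{Aut}(R)$.

Conversely, the Gaussians, the diagram automorphisms and their conjugates by duality fix the parameters. By the proof of Lemma 9, they realize all these linear parts and all translations. The subgroups $\Gamma_0(p)$ and $\operatorname{Aut}(R)$ of $GL(V\oplus V)$ commute and intersect in $\{\pm1\}$. Passing to the quotient by $W$ gives the group in (c). ∎
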